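\documentclass[aps,pre,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Inverse cascade in two-dimensional turbulence: exact limits on intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary two-dimensional Navier--Stokes equation with linear friction and small-scale white-in-time forcing is studied without closure. We prove an unconditional inequality between the absolute structure functions of orders two and three. It is uniform in the box size and in the extent of the inertial range, and for the scaling exponents it gives $2\zeta_3/3\le\zeta_2\le2/(2+\zeta_3)$. The single upper bound $\av{|\delta_rv|^3}=O(\epsilon r)$ then enforces Kolmogorov scaling, from above and from below, at every order $0<p\le3$ and for the integrated energy spectrum. Under the same bound, the antisymmetric part of the distribution of longitudinal increments has Kolmogorov scaling. Every scaling limit of this distribution is non-Gaussian, with third moment exactly $3/2$ when the viscous energy loss vanishes. Exact flux laws are also obtained at all odd orders.
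\end{abstract}
\pacs{47.10.+g, 47.27.-i, 05.40.+j}
\maketitle

The inverse energy cascade predicted by Kraichnan \cite{K67} appears to lack the intermittency of three-dimensional turbulence. After early indications \cite{SY93,PT98}, this was documented numerically by Boffetta, Celani and Vergassola \cite{BCV}. They resolved the law $S_L^{(3)}=\frac32\epsilon r$ for longitudinal increments, and found Kolmogorov scaling for the spectrum, for odd moments up to order seven and for the antisymmetric part of the probability distribution function (pdf). The theory of these observations is incomplete. Yakhot obtained normal scaling from a closure for the pressure \cite{Y99}, and Mailybaev recently obtained it perturbatively in a stochastic shell model \cite{M26}. For the Navier--Stokes equation itself, exact results concern mainly the mean flux \cite{E96}. In particular, the $3/2$ law has been proved under hypotheses on where energy and enstrophy are dissipated \cite{BCPW,D23}. Tran and Shepherd showed that a pure power-law spectrum carrying a flux cannot be shallower than $k^{-5/3}$, and bounded its prefactor \cite{TS04}. Their flux estimate is effective only near the box scale, and it allows the steepening that intermittency would cause. A third-order law cannot by itself exclude such steepening: at the level of one-scale distributions it is compatible with every concave nondecreasing set of exponents having $\zeta_0=0$ and $\zeta_3\le1$ \cite{H26}. In three dimensions the analogous law holds, and yet $\zeta_2\simeq0.72$ \cite{ISY}. Nor does the $3/2$ law show that the rescaled pdf stays asymmetric as the inertial range widens, since the third moment could be carried by ever rarer events. We show here that the equation of motion excludes both possibilities once the absolute third moment is $O(\epsilon r)$. The reason is that a small-scale random force feeds every region of the flow at the same rate. Quiet regions must therefore export energy too, and this limits how quiet they can be.

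We consider, on a periodic square of arbitrary side $L$,
\begin{equation}\label{NS}
dv+(v\cdot\nabla v+\nabla P)\,dt=(\nu\Delta v-\alpha v)\,dt+dW,\qquad\nabla\cdot v=0,
\end{equation}
with $\nu,\alpha>0$. This is the velocity form of Eq.~(1) of \cite{BCV}. The Wiener process $W$ is smooth, solenoidal and of zero spatial mean. Its covariance is $Q(x-y)\min(t,t')$, and ${\rm tr}\,Q(0)=2\epsilon$ defines the energy input $\epsilon$. We take any statistically stationary solution. Such solutions exist, are smooth, and have finite moments of all Sobolev norms (\cite{KS}, Chap.~2; friction only improves the estimates). Brackets denote the average over realizations and over the position $x$. With $\delta_hv=v(x+h)-v(x)$ and $n$ a unit vector, let
\[
S_p(r)=\oint\frac{dn}{2\pi}\,\av{|\delta_{rn}v|^p}.
\]
The energy balance is $\epsilon=\alpha\av{|v|^2}+\nu\av{\omega^2}$, where $\omega$ is the vorticity. We call $\lambda=\nu\av{\omega^2}/\epsilon$ the fraction of the input lost to viscosity, and consider flows with $\lambda\le\lambda_0$ for a fixed $\lambda_0\in(0,1)$. This is automatic for small $\nu$, because the enstrophy balance gives $\av{\omega^2}\le\beta/\alpha$, with $\beta$ the enstrophy input. Unless otherwise indicated, $c$ and $C$ are positive constants depending only on $\lambda_0$.

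The friction and viscous scales are $\eta_{\rm fr}=\epsilon^{1/2}\alpha^{-3/2}$ and $\eta_\nu=\nu^{3/4}\epsilon^{-1/4}$. The coherence of the force at scale $r$ is measured by
\[
\gamma(r)=\frac1\epsilon\,\sup_x\Big(\frac1{\pi r^2}\int_{|h-x|<r}|Q(h)|^2dh\Big)^{1/2}.
\]
For the force of \cite{BCV}, whose correlation has a Gaussian profile of width $l_f$, one has $\gamma(r)\le Cl_f/r$ for $l_f\le r\le L$. A scale $r$ is called \emph{inertial} if $r\le\eta_{\rm fr}$ and $\gamma(r)\le\gamma_0$, where the constant $\gamma_0$ is chosen below and depends only on $\lambda_0$.

Isotropy is not assumed. In its place we use, for $q\ge1$ and all $h$ and $s$,
\begin{equation}\label{sub}
\av{|\delta_hv|^q}\le C_q\,(1+|h|/s)^q\,S_q(s).
\end{equation}
To see this, note that $F(h)=\av{|\delta_hv|^q}^{1/q}$ is subadditive. The sum of two independent uniform unit vectors has density $[\pi^2|z|(4-|z|^2)^{1/2}]^{-1}\ge1/(2\pi^2)$ on $|z|<2$. Hence the mean of $F^q$ over the disc of radius $2s$ is at most $C_qS_q(s)$. Averaging $F(h)\le F(z)+F(h-z)$ over $|z|<s$ gives (\ref{sub}) for $|h|\le s$, and subadditivity gives the rest.

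All our results come from one identity, which we derive first. Fix $r$ and choose units with $r=\epsilon=1$, so that $\alpha$ and $\nu$ become $(r/\eta_{\rm fr})^{2/3}$ and $(\eta_\nu/r)^{4/3}$. Extend the fields periodically to the plane. Let $\phi(y)\propto\exp(-\sqrt{1+|y|^2})$ have unit integral, and define
\[
U(x)=\int\phi(y)\,v(x+y)\,dy,\qquad u(y)=v(x+y)-U(x).
\]
Thus $u$ is the velocity seen from the local moving frame. The pressure is likewise evaluated at $x+y$. Primes refer to a second point $y'$, and $w=u'-u$. Let $\Phi(y,y')$ be either $\phi(y)\phi(y')$ or $\psi(y)\kappa(y'-y)$, where $\psi$ and $\kappa$ are dilated and translated copies of $\phi$ with unit integral. In both cases $|\nabla\Phi|+|\nabla'\Phi|$ is bounded by a multiple of $\Phi$. The local energy and its rate of export are
\begin{align}
e(x)&=\frac14\iint\Phi\,|w|^2,\nonumber\\
\Pi(x)&=-\frac14\iint\Big[|w|^2(u\cdot\nabla+u'\cdot\nabla')\Phi+2(P'-P)\,w\cdot(\nabla+\nabla')\Phi\Big].\label{Pi}
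\end{align}
In the equation for $|w|^2/2$, advection contributes $-[(U+u)\cdot\nabla+(U+u')\cdot\nabla']|w|^2/2$ and pressure contributes $-(\nabla+\nabla')\cdot[(P'-P)w]$. It\^o's formula and an integration by parts therefore give
\begin{equation}\label{ito}
de=\big(-U\cdot\nabla_xe-\Pi+I-2\alpha e+\nu\Delta_xe-{\cal D}\big)\,dt+dN,
\end{equation}
where
\[
I=1-\frac12\iint\Phi\,{\rm tr}\,Q(y'-y),\qquad
{\cal D}=\frac\nu2\iint\Phi\,|\nabla'u'-\nabla u|^2,\qquad
dN=\frac12\iint\Phi\,w\cdot(dW'-dW).
\]
The quadratic variation $V\,dt$ of $N$ is a quadratic form in $w$ whose kernel is a sum of four terms $\pm Q$. The Cauchy--Schwarz inequality with the weight $\Phi\otimes\Phi$ bounds $V$ by $e$ times the root mean square of that kernel. Since $\Phi$ decays exponentially,
\begin{equation}\label{noise}
|I-1|\le C_\Phi\gamma,\qquad0\le V\le C_\Phi\gamma\,e.
\end{equation}
Now let $g$ be a $C^1$ function with polynomially bounded derivative. Apply It\^o's formula to its primitive, evaluated at $e$, and average. The sweeping term drops out because $\nabla\cdot U=0$, and stationarity leaves
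\begin{equation}\label{law}
\av{g(e)\,\Pi}=\av{g(e)\,(I-2\alpha e-{\cal D})}+\av{g'(e)\,(V/2-\nu|\nabla_xe|^2)}.
\end{equation}
For small $\gamma,\alpha,\nu,\lambda$, this says that the mean of $\Pi$ \emph{conditioned on the local energy} is $\epsilon$, whatever that energy is. The usual flux law is the case $g=1$.

Local budgets like (\ref{ito}) are classical \cite{G92,DR00,H02}, and the local flux of an inverse cascade was identified with the local input in \cite{D19}. Balances containing an arbitrary function are known for the vorticity \cite{KP05}. In three dimensions, the flux conditioned on the local dissipation has been found numerically to follow that fluctuating dissipation \cite{YYZM}. The property we exploit is that the source $I$ in (\ref{law}) is a constant.

Until further notice $\Phi=\phi(y)\phi(y')$. Using $\int\phi u=0$ and $\int u\cdot\nabla\phi=0$, one finds
\begin{equation}\label{one}
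e=\frac12\int\phi|u|^2,\qquad
\Pi=-\int\Big(\frac{|u|^2}2+P\Big)u\cdot\nabla\phi,\qquad
0\le{\cal D}\le\nu\int\phi|\nabla u|^2.
\end{equation}
In particular $\av{\cal D}\le\lambda$.

The pressure solves $-\Delta P=\partial_i\partial_j(u_iu_j)$. Split the Green function with a smooth cutoff as $-(2\pi)^{-1}\log|z|=G_1+G_2$, where $G_1$ is supported in the unit disc and $G_2$ is smooth. Put $P_1=\partial_i\partial_jG_1*(u_iu_j)$ and $P_2=P-P_1$. The operator defining $P_1$ has range one and is bounded on $L^{3/2}$ by the Calder\'on--Zygmund theorem \cite{St}. Comparing Fourier coefficients gives $\nabla P_2=(\nabla\partial_i\partial_jG_2)*(u_iu_j)$, with an integrable kernel. Consequently
\begin{equation}\label{press}
\int\phi|P_1|^{3/2}\le C\int\phi|u|^3,\qquad
|\nabla^mP_2(y)|\le C(1+|y|)^{2+m}\,Y_m,\qquad
Y_m=\int\frac{|u(z)|^2\,dz}{(1+|z|)^{2+m}},
\end{equation}
for $m=1,2$. An affine function added to $P$ does not change $\Pi$, because $\int u\cdot\nabla\phi=0$ and $\int y\,(u\cdot\nabla\phi)=-\int\phi u=0$. We may thus subtract from $P_2$ its first-order Taylor polynomial at the origin. H\"older's inequality then yields
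\begin{equation}\label{Pibound}
|\Pi|\le C\int\phi|u|^3+Ce^{1/2}Y_2.
\end{equation}

Our main result is the following, written in the original units.

\medskip\noindent
(I) \emph{For every stationary solution with $\lambda\le\lambda_0$, every inertial scale $r$ and every $0<\rho\le r$,}
\begin{equation}\label{main}
c\,\epsilon r\;\le\;S_3(\rho)+S_2(r)^{1/2}\int_\rho^\infty S_2(s)\,\frac{r^2\,ds}{s^2(r+s)}.
\end{equation}

\noindent
The third moment enters only at the scale $\rho$, which may be taken much smaller than $r$. A bound on the mean flux would involve $S_3(r)$ instead, and would give no lower bound on $S_2$.

For the proof, return to $r=\epsilon=1$ and write $\sigma=S_2(1)$ and $\tau=(1-\lambda_0)/4$. By (\ref{sub}), $\av e\le C\sigma$ and $S_2(s)\ge c\sigma$ for $s\ge1$. The right side of (\ref{main}) is therefore at least $c\av e^{3/2}$, and we may assume $2\av e\le\tau$. Set $A=\av e/\tau\le C\sigma$. Take $g$ nonincreasing, equal to $1$ on $[0,A]$ and to $0$ on $[2A,\infty)$, with $|g'|\le2/A$. Then $e|g'(e)|\le4$, and Markov's inequality gives $\av{g(e)}\ge1-\tau$. The term $-\nu g'|\nabla_xe|^2$ in (\ref{law}) is nonnegative, and $\alpha\le1$. Hence
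\begin{equation}\label{lower}
\av{g(e)\Pi}\ge1-\tau-2\av e-\lambda_0-C\gamma\ge\tau,
\end{equation}
provided $C\gamma_0\le\tau$. This fixes $\gamma_0$. A finite share of the flux thus comes from regions where $e\le2A$.

In those regions cubic quantities can be bounded by quadratic ones. Let $u_\theta(y)$ be the mean of $u$ over the disc of center $y$ and radius $\theta$. If $e\le2A$, the Cauchy--Schwarz inequality gives
\[
|u_\theta(y)|\le B(y)/\theta\quad(0<\theta\le1),\qquad B(y)=C\,[A/\phi(y)]^{1/2}.
\]
We claim that, at every $y$,
\begin{equation}\label{point}
|u|^3\le4B|u|^2+16B\int_\rho^1|u-u_\theta|^2\,\frac{d\theta}{\theta^2}+8|u-u_\rho|^3.
\end{equation}
The idea of adapting the smoothing scale to the amplitude comes from the proof of the Sobolev inequality in \cite{CX97}. If $|u|\le4B$, the first term suffices. If $|u|\ge2B/\rho$, then $|u-u_\rho|\ge|u|/2$ and the last term suffices. Otherwise $\theta_*=2B/|u|$ lies in $(\rho,1/2)$, and $|u-u_\theta|\ge|u|/2$ for $\theta_*\le\theta\le2\theta_*$. The integral of $B/\theta^2$ over this interval is $|u|/4$, so the middle term suffices.

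Multiply (\ref{point}) by $g(e)\phi$, integrate and average. By (\ref{sub}), $\av{|u-u_\theta|^q}\le CS_q(\theta)$ for $q=2,3$. Also $\int\phi^{1/2}|u|^2\le CY_2$. Together with (\ref{Pibound}), this gives
\begin{equation}\label{upper}
\av{g(e)\Pi}\le CS_3(\rho)+CA^{1/2}\Big[\int_\rho^1S_2(\theta)\,\frac{d\theta}{\theta^2}+\av{Y_2}\Big].
\end{equation}
Finally, (\ref{sub}) gives $\av{|u(z)|^2}\le\int\phi(y)\av{|\delta_{z-y}v|^2}dy\le CS_2(\max(1,|z|))$. It follows that $\av{Y_2}\le C\int_1^\infty S_2(s)s^{-3}ds$. Comparing (\ref{lower}) with (\ref{upper}) proves (I).

We now draw the consequences for scaling. Let $K\ge1$ be a number such that
\begin{equation}\label{K}
S_3(s)\le K\epsilon s\qquad\hbox{for all }s>0.
\end{equation}
Every stationary solution has a finite $K$, since $S_3(s)\le\min(s^3\av{|\nabla v|^3},8\av{|v|^3})$. Boundedness of $K$ as the inertial range widens is the usual assumption that the absolute third moment scales like the signed one.

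\medskip\noindent
(II) \emph{At every inertial scale,}
\begin{equation}\label{K41}
cK^{-2/3}\le\frac{S_2(r)}{(\epsilon r)^{2/3}}\le K^{2/3},\qquad
cK^{-4}\le\frac{S_p(r)}{(\epsilon r)^{p/3}}\le K\quad(0<p\le3).
\end{equation}
\emph{There is a constant $c_1$ such that, whenever $c_1/(Kk)$ is inertial, the energy spectrum satisfies}
\begin{equation}\label{spec}
cK^{-4/3}\,\epsilon^{2/3}k^{-2/3}\le\int_k^\infty E(k')\,dk'\le CK^{2/3}\,\epsilon^{2/3}k^{-2/3}.
\end{equation}

\noindent
The upper bounds in (\ref{K41}) are H\"older's inequality; the lower bounds are the new content. In units $r=\epsilon=1$, take $\rho=c/(2K)$ in (\ref{main}), with the same $c\le1$, so that $S_3(\rho)\le c/2$. In the integral use $S_2(s)\le C(1+s)^2\sigma$ for $s\le K$ and $S_2(s)\le(Ks)^{2/3}$ for $s>K$. The result is
\[
c/2\le C\sigma^{1/2}\big(K\sigma+K^{-2/3}\big)\le C\big[(K^{2/3}\sigma)^{3/2}+(K^{2/3}\sigma)^{1/2}\big],
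\]
which bounds $K^{2/3}\sigma$ from below. The other orders follow from $S_p\ge S_2^{p/2}$ for $p\ge2$ and $S_p\ge S_2^{3-p}/S_3^{2-p}$ for $p<2$.

For (\ref{spec}), recall that $S_2(r)=4\int[1-J_0(k'r)]E(k')dk'$ and that $1-J_0(z)$ is comparable to $\min(1,z^2)$. Therefore
\[
\int_k^\infty E\le CS_2(1/k),\qquad S_2(r)\le C\int_k^\infty E+C(kr)^2S_2(1/k).
\]
The first inequality gives the upper bound. In the second, put $kr=c_1/K$. Its last term is then at most $Cc_1^{4/3}K^{-2/3}(\epsilon r)^{2/3}$, which for small $c_1$ is less than half the lower bound on $S_2(r)$. This proves (II).

Inequality (\ref{main}) also constrains the exponents when $K$ is unbounded. Fix $\epsilon$ and $\alpha$, and take a sequence of flows whose forcing scale shrinks, so that $\gamma(r)\to0$ for each $r$. Define $\bar S_p=\limsup S_p$ along the sequence and $\zeta_p=\liminf_{s\to0}\log\bar S_p(s)/\log s$. Then, if $\zeta_3>0$,
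\begin{equation}\label{zeta}
\frac23\,\zeta_3\;\le\;\zeta_2\;\le\;\frac2{2+\zeta_3}.
\end{equation}
The left inequality is H\"older's. For the right one, note that $S_2\le4\epsilon/\alpha$, so (\ref{main}) holds for $\bar S_p$ by Fatou's lemma. Choose $0<a<\min(\zeta_2,1)$ and $0<b<\min(\zeta_3,1)$, and take $\rho=r^{1/b}$ with lengths in units of $\eta_{\rm fr}$. As $r\to0$, the first term on the right of (\ref{main}) is $o(r)$ and the second is $O(r^{1+a/2}\rho^{a-1})$. This requires $a/2+(a-1)/b\le0$, that is, $a\le2/(2+b)$. Thus $\zeta_2\le2/[2+\min(\zeta_3,1)]$. The left inequality now excludes $\zeta_3>1$, and (\ref{zeta}) follows.

At $\zeta_3=1$ the two bounds meet. Since $\zeta_p$ is concave and $\zeta_0=0$, we obtain $\zeta_p=p/3$ on all of $[0,3]$. If $\zeta_p$ is analytic on a larger interval, it equals $p/3$ there as well. The log-normal, log-Poisson and $\beta$ models \cite{F95} are therefore excluded for the inverse cascade at any nonzero intermittency parameter.

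Higher odd orders are reached by taking $g(e)=e^m$ in (\ref{law}), with $m=0,1,2,\dots$. The quantity $\av{e^m\Pi}$ is a multipoint moment of velocity differences of odd order $q=2m+3$. In the original units, with $e$ and $\Pi$ taken at scale $r$, Eqs.~(\ref{noise}) and (\ref{law}) give
\begin{equation}\label{odd}
\av{e^m\Pi}=\epsilon\av{e^m}\big[1+O((m+1)\gamma)\big]-2\alpha\av{e^{m+1}}-R_m,\qquad
0\le R_m\le C_m\,\nu\,r^{2m}(\beta/\alpha)^{m+1}.
\end{equation}
Here $R_m=\av{e^m{\cal D}}+m\nu\av{e^{m-1}|\nabla_xe|^2}$. To bound it, use (\ref{one}) and $|\nabla_xe|^2\le2e\int\phi|\nabla v|^2$, and write each increment as an integral of the gradient. H\"older's inequality gives $R_m\le C_m\nu r^{2m}\av{|\nabla v|^{2m+2}}$, and the Calder\'on--Zygmund theorem replaces $\nabla v$ by $\omega$. It\^o's formula for the vorticity gives $\alpha\av{\omega^{2m+2}}\le(2m+1)\beta\av{\omega^{2m}}$, which completes the estimate.

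A forcing term linking orders $q$ and $q-3$ already appears in the two-point hierarchy of \cite{Y99}, next to unclosed pressure terms. In (\ref{odd}) the pressure work is part of the flux. The question raised in \cite{BCV}, whether normalized odd moments grow with their order, has a simple answer for these flux moments. Where the corrections in (\ref{odd}) are negligible, they are positive, and $\av{e^m\Pi}/\av e^m=\epsilon\av{e^m}/\av e^m$ is nondecreasing in $m$.

The friction and viscous corrections have a definite sign, so an upper bound holds even when they are not small. Jensen's inequality and (\ref{sub}) give $\av{e^m}\le C_qS_q^{(q-3)/q}$. In terms of the generalized skewness $\chi_q=r\av{e^m\Pi}/S_q(r)$, we find at every inertial scale
\begin{equation}\label{high}
\chi_q\,S_q(r)^{3/q}\le C_q\,\epsilon r,\qquad q=3,5,7,\dots
\end{equation}
If $K$ is bounded and $\chi_q$ stays above a positive constant, (\ref{K41}) and (\ref{high}) yield two-sided Kolmogorov scaling for all $0<p\le q$.

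We turn to the asymmetry of the pdf. Let $\mu_r$ be the law of $n\cdot\delta_{rn}v/(\epsilon r)^{1/3}$, with $x$ and $n$ uniformly distributed. For bounded $K$ these laws have weakly convergent subsequences. In an intermittent cascade the limit would be a point mass at zero, the third moment having escaped to infinity. Here this cannot happen.

\medskip\noindent
(III) \emph{Take any sequence of stationary solutions and scales $r$ with $K$ bounded, $\lambda\to\lambda_*\le\lambda_0$, and $\gamma(r)$, $r/\eta_{\rm fr}$, $\eta_\nu/r$ all tending to zero. Every weak limit $\mu$ of $\mu_r$ has mean zero and satisfies}
\begin{equation}\label{limit}
\frac32\,(1-\lambda_*)\le\int z^3\,d\mu(z)\le\frac32.
\end{equation}

\noindent
Each $\mu_r$ has mean zero and third absolute moment at most $K$, so the same holds for $\mu$. To prove (\ref{limit}), rescale each flow to $r=\epsilon=1$. By (\ref{sub}) and (\ref{K}),
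\begin{equation}\label{mom}
\av{|\delta_hv|^3}\le CK|h|,\qquad\av{|u(y)|^3}\le CK(1+|y|).
\end{equation}
Hence $\av{\int|u|^3(1+|y|)^{-7/2}dy}$ is bounded, and so is the mean cubed $W^{1/4,3}$ norm of $u$ on each disc. By Rellich's theorem the laws of $u$ are tight in $X=L^3(\mathbb R^2,(1+|y|)^{-4}dy)$. Pass to a subsequence converging in law. The limit field is solenoidal, has homogeneous increments, and obeys (\ref{mom}) by Fatou's lemma; its moments are understood as averages over $y$ in a disc. Its longitudinal increment at unit distance has law $\mu$, because the average over $y$ and $n$ of a bounded Lipschitz function of that increment is continuous on $X$.

We now use (\ref{law}) with the second weight, $\Phi=\psi(y)\kappa(y'-y)$, where $\psi(y)=M^{-2}\phi(y/M)$ and $M\ge1$. Definition (\ref{Pi}) becomes
\[
\Pi=T-\frac14\iint\kappa\,\nabla\psi\cdot\big[u|w|^2+2(P'-P)w\big],\qquad
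T=-\frac14\iint\psi\,\nabla\kappa\cdot w|w|^2.
\]
Minkowski's inequality and (\ref{mom}) give $\av{Y_1^{3/2}}\le CK$. Averaging $|P(y+h)-P(y)|^{3/2}$ over $|y|<1$ and using (\ref{press}), we get $\av{|\delta_hP|^{3/2}}\le CK$ for $|h|\le1$. Subadditivity extends this to $\av{|\delta_hP|^{3/2}}^{2/3}\le CK^{2/3}(1+|h|)$ for all $h$. Since $|\nabla\psi|\le\psi/M$, H\"older's inequality gives
\[
\av{|\Pi-T|}\le C_\kappa KM^{-2/3}.
\]
The mean dissipation is
\[
\av{\cal D}=\lambda-\frac\nu2\int\Delta\kappa(h)\,\av{|\delta_hv|^2}\,dh\;\longrightarrow\;\lambda_*.
\]
Take the cutoff $g$ used in (\ref{lower}), now with an arbitrary fixed $A$. For fixed $\Phi$, the mean $\av e$ is bounded and $|\nabla_xe|\le C_\Phi e$. The remaining corrections in (\ref{law}) are thus $O(\gamma+\alpha+\nu)$, and
\begin{equation}\label{sand}
-\lambda_*-C_\kappa KM^{-2/3}-o(1)\le\av{g(e)T}-\av{g(e)}\le C_\kappa KM^{-2/3}+o(1).
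\end{equation}

The cutoff is what allows us to pass to the limit. Both $e$ and $T$ are continuous on $X$, so it suffices to show that $g(e)T$ is uniformly integrable. The function $w_\theta=u_\theta(y')-u_\theta(y)$ is the mean of $w$ over a product of two discs. Where $e\le2A$, it therefore obeys $|w_\theta|^2\le C_{\theta,\Phi}A/\Phi$. This gives
\[
g(e)|T|\le C_{\theta,\Phi}\,A^{1/2}\iint\Phi^{1/2}|w_\theta|^2+C_\Phi\iint\Phi\,|w-w_\theta|^3.
\]
By (\ref{mom}), the first term has a bounded moment of order $3/2$ and the second has mean at most $C_\Phi K\theta$. As $\theta$ is arbitrarily small, uniform integrability follows.

Thus (\ref{sand}) holds for the limit field, without the $o(1)$ terms. For that field $T$ is integrable, so we may let $A\to\infty$. Its mean is $\av T=-\frac14\int\nabla\kappa\cdot D$, where $D(h)=\av{|\delta_hu|^2\delta_hu}$, and does not depend on $M$. Letting $M\to\infty$, we obtain
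\[
4(1-\lambda_*)\le-\int\nabla\kappa\cdot D\le4.
\]
The middle term is the divergence of a mollification of $D$, evaluated at the center of $\kappa$. By (\ref{mom}), $D$ is continuous and grows at most linearly. Integrate the center of $\kappa$ over the disc of radius $s$ and let the width of $\kappa$ tend to zero. The angular mean $D_L(s)$ of $n\cdot D(sn)$ then satisfies
\begin{equation}\label{DL}
2(1-\lambda_*)s\le D_L(s)\le2s.
\end{equation}

It remains to pass to the longitudinal moment through the standard kinematic relation
\begin{equation}\label{kin}
\int z^3d\mu=3\int_0^1s^2D_L(s)\,ds,
\end{equation}
which we check because the limit field is rough and only its increments are homogeneous. First take a continuous, homogeneous, solenoidal field with finite third moment. Denote its values at $0$ and at $h=sn$ by $a$ and $b$, and include the average over $n$ in the brackets. Expanding the cubes, the one-point terms cancel, and the two kinds of mixed terms are equal by $n\to-n$. The term $\av{|a|^2\,b\cdot n}$ vanishes by incompressibility. What is left is
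\[
\av{[(b-a)\cdot n]^3}=6\av{(a\cdot n)^2\,b\cdot n},\qquad D_L=4\av{(a\cdot n)(a\cdot b)}.
\]
Integrating $\nabla_h\cdot[(a\cdot h)^2b]=2(a\cdot h)(a\cdot b)$ over the unit disc gives (\ref{kin}) for such fields. Apply this to the homogeneous field $u_\theta-u_R$. Its increments tend to those of $u$ in $L^3$, uniformly for $|h|\le1$, as $\theta\to0$ and $R\to\infty$. Indeed $\av{|u-u_\theta|^3}\le CK\theta$. Moreover $\av{|\delta_hu_R|^3}\le CKR^{-2}$, because two discs of radius $R$ shifted by $h$ differ by a fraction $O(1/R)$ of their area. Equations (\ref{DL}) and (\ref{kin}) prove (III).

Kolmogorov scaling of the antisymmetric part of the pdf is a consequence. Write ${\cal P}_r$ for the pdf of the unscaled longitudinal increment, understood as a measure if it has no density. For each $K$ there is $c_K>0$ such that, whenever $\gamma(r)$, $r/\eta_{\rm fr}$ and $\eta_\nu/r$ are below $c_K$,
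\begin{equation}\label{anti}
c_K\,(\epsilon r)^{p/3}\le\int|z|^p\,\big|{\cal P}_r(z)-{\cal P}_r(-z)\big|\,dz\le2K(\epsilon r)^{p/3},\qquad0\le p\le3.
\end{equation}
The upper bound is immediate from (\ref{K}). If the lower bound failed, the normalized integral would tend to zero along a sequence of the kind considered in (III). A limit $\mu$ of that sequence is asymmetric by (\ref{limit}). So $\int f\,d\mu\ne0$ for some odd continuous $f$ with compact support away from zero. But $|f(z)|\le C_f|z|^p$ uniformly in $0\le p\le3$, which forces $\int f\,d\mu_r\to0$, a contradiction.

It follows from (\ref{anti}) that the absolute longitudinal moments of order $p\le3$ also have two-sided Kolmogorov scaling. Furthermore, $\mu_r$ stays a fixed L\'evy distance away from all Gaussian laws, since a centered limit of Gaussians has zero third moment.

The force has entered (I)--(III) only through $\epsilon$ and $\gamma$. Slowly decaying correlations, such as those of a force confined to a thin shell of wavenumbers, are therefore allowed. For example, $|Q(h)|\le C\epsilon(l_f/|h|)^{1/2}$ within a period cell gives $\gamma\le C(l_f/r)^{1/2}$ for $r\le L$. No developed enstrophy cascade is needed either, since viscosity may remove any fixed fraction $\lambda_0<1$ of the input.

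To summarize, the uniformity of the energy input leads to the unconditional inequalities (\ref{main}), (\ref{zeta}) and (\ref{high}). With one upper bound on the third absolute moment, it also yields Kolmogorov scaling at all orders up to three, the integrated $5/3$ spectrum, and an asymmetry of the pdf that survives in an infinitely long inertial range. Two questions remain open. We have not proved that $K$ stays bounded. By (\ref{spec}), it must grow in any regime where the integrated spectrum increasingly exceeds its Kolmogorov value, as may happen when coherent vortices dominate \cite{S07,MB26}. Above order three, our results concern the multipoint moments (\ref{odd}), and they do not determine the two-point constants of orders five and seven measured in \cite{BCV}.

\end{document}
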